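\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem*{remark}{Remark}

\newcommand{\CC}{{\mathbb C}}
\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\MF}{MF}

\title{A derived Torelli theorem for dual invertible polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Mirror symmetry predicts that the category of maximally graded matrix
factorizations of an invertible polynomial $f$ depends only on the deformation
class of the transposed singularity $\wt f$. We prove this and its converse in
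any number of variables: two such categories are equivalent if and only if the
transposes have the same weights, apart from weights $1/2$. Hence the orbifold
E-function is a complete invariant of these categories. For an arbitrary group
$G$ of diagonal symmetries we obtain the analogous classification up to
equivalences compatible with the dual group.
\end{abstract}

\section*{Introduction}

The duality of Berglund, H\"ubsch and Henningson \cite{BH1,BH2} sends a pair
$(f,G)$, formed by an invertible polynomial and a group of its diagonal
symmetries, to another such pair $(\wt f,\wt G)$. Ebeling and Gusein-Zade
\cite{EG} proved that it preserves the reduced orbifold Euler characteristic of
the Milnor fibre up to sign. With Takahashi \cite{EGT} they refined this to the
orbifold E-function, which records the orbifold Hodge numbers (see also
\cite{Kra}). These equalities are expected to reflect an equivalence between
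the category of matrix factorizations of one pair and a symplectic category of
the other. The latter should not change when the polynomial is deformed with
its weights and its group fixed. So one is led to ask whether matrix
factorizations remember \emph{exactly} the deformation class of the dual pair.

One half of this question is known as the problem of multiple mirrors. Favero
and Kelly \cite{FK1} constructed the expected equivalences for Calabi--Yau
pairs under a Gorenstein hypothesis, using variation of GIT quotients. Favero,
Kaplan and Kelly \cite{FKK} applied that method to maximally graded
categories. The other half contains a case of the problem whether orbifold
Hodge numbers are derived invariants (see \cite{Po}). Hochschild homology gives
the orbifold Euler characteristic, but only one of the two gradings which enter
the E-function.

Here we answer the question for the maximal group of symmetries
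(Theorem~\ref{thm1}). For an arbitrary group we answer it for equivalences
compatible with the dual group (Theorem~\ref{thm2}). No Calabi--Yau or
Gorenstein condition is imposed. The compatibility is a real restriction: we do
not prove that E-functions of pairs with non-maximal groups are invariant under
all equivalences.

The invariant which separates the categories is the space of natural
transformations from the identity to a power of the Serre functor. For each
power it is non-zero in exactly one degree. This degree is a linear term plus a
sum of Bernoulli functions of the weights of $\wt f$, and the weights can be
recovered from it. Lin and Zhang \cite{LZ} used such spaces to prove Torelli
theorems for hypersurfaces. Closely related computations for invertible
polynomials are due to Lekili and Ueda \cite{LU} and to Evans and Lekili
\cite{EL}. Our Lemma~\ref{basis} is a form of the mirror map of Kreuzer and
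Krawitz \cite{Kr,Kra}, and Lemma~\ref{bernoulli} is a variant of the argument
behind the terminal lemma \cite{MS}. For the construction of equivalences we
follow the method of \cite{FK1}. The additional point is Lemma~\ref{critical},
which allows all monomials to be changed at once.

\section{Invertible polynomials}

Let $f=\sum_{i=1}^n\prod_{j=1}^n x_j^{E_{ij}}$, $\det E\ne0$, be a
quasihomogeneous polynomial with an isolated critical point at the origin. As
usual we assume that it contains no monomial $x_ix_j$ with $i\neq j$, and we
call it \emph{invertible}. By \cite{KS}, it is a sum of polynomials of the two
types
\begin{align*}
&x_1^{p_1}x_2+\dots+x_{r-1}^{p_{r-1}}x_r+x_r^{p_r} &&(\text{\emph{chain}},\ r\ge1),\\
&x_1^{p_1}x_2+\dots+x_{r-1}^{p_{r-1}}x_r+x_r^{p_r}x_1 &&(\text{\emph{loop}},\ r\ge2)
\end{align*}
in disjoint sets of variables, with all $p_i\ge 2$. We number the monomials so
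that $E_{ii}=p_i$. The \emph{transpose} $\wt f$ is the invertible polynomial
with the matrix $E^T$. Throughout the paper $q=(q_1,\dots,q_n)$ denotes the
weights of $\wt f$, not those of $f$. Thus $E^Tq=(1,\dots,1)$ and
$0<q_i\le\frac12$.

Let $G_f\subset(\CC^*)^n$ be the group of diagonal symmetries of $f$. We write
$G_{\wt f}$ additively:
\[
G_{\wt f}=\Theta_f/\ZZ^n,\qquad
\Theta_f=\{\theta\in\QQ^n: E^T\theta\in\ZZ^n\}.
\]

\begin{definition}
The \emph{maximal grading group} $L_f$ is the abelian group with generators
$\vec x_1,\dots,\vec x_n,\vec c$ and relations
$\sum_jE_{ij}\vec x_j=\vec c$, $i=1,\dots,n$. We put
$\Gamma_f=\Hom(L_f,\CC^*)$.
\end{definition}

The group $G_f$ is the kernel of the character $\vec c$ of $\Gamma_f$. The
homomorphism
\[
\ell=\ell_f:\Theta_f\to L_f,\qquad
\ell(\theta)=\sum_j(E^T\theta)_j\,\vec x_j,
\]
is surjective. It sends each standard basis vector to $\vec c$ and $q$ to
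$\sum_j\vec x_j$, and
\begin{equation}\label{kernel}
\ker\ell=\Big\{b\in\ZZ^n:\sum_i b_i=0\Big\}.
\end{equation}
So it identifies $G_{\wt f}$ with $L_f/\ZZ\vec c=\Hom(G_f,\CC^*)$. The
\emph{dual} $\wt G\subset G_{\wt f}$ of a subgroup $G\subset G_f$ consists of
the characters which are trivial on $G$.

We need two facts about the orbifold E-function from \cite{EGT}. It depends
only on the weights of the polynomial and on the group of diagonal matrices,
and
\begin{equation}\label{Edual}
E(f,G)(t,\bar t)=(-1)^nE(\wt f,\wt G)(t^{-1},\bar t).
\end{equation}
For $G=G_f$ the dual group is trivial. Up to sign, $E(f,G_f)$ is then the
centred spectrum of $\wt f$,
\begin{equation}\label{spectrum}
\prod_{i=1}^n y^{q_i-\frac12}\,\frac{1-y^{1-q_i}}{1-y^{q_i}},\qquad y=t\bar t.
\end{equation}

The Jacobian algebra $\Jac(f)$ has the following standard basis \cite{Kr}. It
consists of the monomials $\prod_jx_j^{v_j-1}$ with $1\le v_j\le p_j$, except
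those for which, on some chain of length $r$, there is an odd $s$ such that
\begin{equation}\label{omit}
(v_1,\dots,v_s)=(p_1,1,p_3,1,\dots,p_s),\quad
\text{and either } s=r \text{ or } v_{s+1}>1.
\end{equation}
Put $B(x)=x-\lfloor x\rfloor-\frac12$ for $x\notin\ZZ$ and $B(x)=0$ for
$x\in\ZZ$.

\begin{lemma}\label{basis}
Let $\theta\in\Theta_f$ and $v=E^T\theta$.

{\rm(a)} If $\prod_jx_j^{v_j-1}$ belongs to the standard basis, then
$\sum_j(\theta_j-\frac12)=\sum_jB(\theta_j)$.

{\rm(b)} If $0<\theta_j<1$ for all $j$, then $\prod_jx_j^{v_j-1}$ belongs to
the standard basis.
\end{lemma}

\begin{proof}
We may assume that $f$ is a single chain or loop. Then
$v_j=p_j\theta_j+\theta_{j-1}$, where $\theta_0=0$ for a chain and
$\theta_0=\theta_n$ for a loop.

(a) It suffices to show that all $\theta_j$ lie in $[0,1]$ and that the values
$0$ and $1$ occur equally often. For a chain, the first claim follows by
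induction from $1\le v_j\le p_j$. For a loop, let $\theta_a$ be the smallest
and $\theta_b$ the largest coordinate. Then $p_a\theta_a\ge1-\theta_b$ and
$p_b(1-\theta_b)\ge\theta_a$. Hence $p_ap_b\theta_a\ge\theta_a$, which gives
$\theta_a\ge0$ and $\theta_b\le1$.

Now $\theta_j=0$ holds if and only if $v_j=1$ and $\theta_{j-1}=1$. Likewise
$\theta_j=1$ holds if and only if $v_j=p_j$ and $\theta_{j-1}=0$. So in a loop
either no coordinate is an integer, or $0$ and $1$ alternate around the whole
loop. In a chain the integer coordinates form an initial segment
$1,0,1,0,\dots$. If its length were odd, $v$ would satisfy (\ref{omit}).

(b) The integer $v_j$ lies strictly between $0$ and $p_j+1$. For a chain one
has $v_1<p_1$, so (\ref{omit}) does not hold.
\end{proof}

\begin{lemma}\label{bernoulli}
Let $P$ be a finite abelian group and let
$\chi_1,\dots,\chi_n,\chi'_1,\dots,\chi'_m$ be homomorphisms $P\to\QQ/\ZZ$
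such that $\sum_iB(\chi_i(a))=\sum_jB(\chi'_j(a))$ for all $a\in P$. Then the
lists
\[
(\chi_1,\dots,\chi_n,-\chi'_1,\dots,-\chi'_m)\quad\text{and}\quad
(\chi'_1,\dots,\chi'_m,-\chi_1,\dots,-\chi_n)
\]
coincide up to order.
\end{lemma}

\begin{proof}
Put $\psi(a)=\sum_i\sin2\pi\chi_i(a)-\sum_j\sin2\pi\chi'_j(a)$. By the linear
independence of characters, it suffices to prove that $\psi=0$. The expansion
$B(x)=-\frac1\pi\sum_{k\ge1}\frac{\sin2\pi kx}{k}$ holds for all real $x$, so
\[
\sum_{k\ge1}\frac{\psi(ka)}{k}=0\qquad\text{for all }a\in P.
\]
Suppose that $\psi(a)\ne0$, and choose such an $a$ of minimal order $N$. The
function $k\mapsto\psi(ka)$ is odd and $N$-periodic, and it vanishes unless
$\gcd(k,N)=1$. Thus it is a linear combination
$\sum_\varepsilon c_\varepsilon\varepsilon(k)$ of odd Dirichlet characters
modulo $N$. For $u$ prime to $N$, the displayed identity at $ua$ reads
$\sum_\varepsilon c_\varepsilon L(1,\varepsilon)\,\varepsilon(u)=0$. Since
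$L(1,\varepsilon)\ne0$, all $c_\varepsilon$ vanish. This is a contradiction.
\end{proof}

\section{Graded matrix factorizations}

Let a diagonalizable group $\Gamma$ act on a smooth variety $U$ and let $W$ be
a semi-invariant function on $U$. We denote by $\MF_\Gamma(U,W)$ the idempotent
completion of the derived dg category of $\Gamma$-equivariant factorizations of
$W$ \cite{BFK1}. All functors and equivalences are $\CC$-linear and are
understood at the dg level. Put
\[
\cC_f=\MF_{\Gamma_f}(\CC^n,f).
\]
Each $l\in L_f$ gives a twist functor $(l)$ on $\cC_f$, and
$(\vec c\,)\cong[2]$.

We use the following known results. The Serre functor of $\cC_f$ is
\begin{equation}\label{serre}
S=\Big(-\sum_j\vec x_j\Big)[n]=(-\ell(q))[n]
\end{equation}
(see, e.g., \cite{FK2}). For $\gamma\in G_f$, let $I_\gamma$ be the set of
indices of the coordinates fixed by $\gamma$, and let $f^\gamma$ be the
restriction of $f$ to the fixed subspace. The formula of Ballard, Favero and
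Katzarkov for extended Hochschild cohomology \cite[Section~5]{BFK1} says that
\[
\Hom\big(\mathrm{Id},(l)[t]\big)\cong
\bigoplus_{\substack{\gamma\in G_f,\ u\in\ZZ\\ t=2u+n-|I_\gamma|}}
\Jac(f^\gamma)_{\,l+u\vec c+\sum_{j\notin I_\gamma}\vec x_j}.
\]
Here $\Hom$ is taken in the derived category of bimodules, and the subscript
denotes an $L_f$-homogeneous component. Together with (\ref{serre}) this gives
\begin{equation}\label{HH}
\Hom\big(\mathrm{Id},(l)S[t]\big)\cong
\bigoplus_{\substack{\gamma\in G_f,\ u\in\ZZ\\ t=2u-|I_\gamma|}}
\Jac(f^\gamma)_{\,l+u\vec c-\sum_{j\in I_\gamma}\vec x_j}.
\end{equation}

\begin{proposition}\label{degree}
Let $\theta\in\Theta_f$. The space $\Hom(\mathrm{Id},(\ell(\theta))S[t])$ is
non-zero if and only if
\[
t=2\sum_{j=1}^nB(\theta_j)-2\sum_{j=1}^n\theta_j .
\]
\end{proposition}

\begin{proof}
If $f$ contains the monomial $x_i^{p_i}x_j$ and $i\in I_\gamma$, then
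$j\in I_\gamma$. Hence $I_\gamma$ is a union of loops and of final segments of
chains. The polynomial $f^\gamma$ is invertible and consists of the monomials
of $f$ with numbers in $I_\gamma$.

Suppose that a monomial $\prod_{j\in I_\gamma}x_j^{v_j-1}$ of the standard
basis of $\Jac(f^\gamma)$ contributes to (\ref{HH}) for $l=\ell(\theta)$. Take
the corresponding element of $\Theta_{f^\gamma}$ and extend it by zeros to a
vector $\theta'\in\QQ^n$. Then $E^T\theta'$ is the vector $v$ extended by
zeros, and the condition on the degree reads
$\ell(\theta')=\ell(\theta)+u\vec c$. By (\ref{kernel}), one has
$\theta'-\theta\in\ZZ^n$ and $u=\sum_j(\theta'_j-\theta_j)$.
Lemma~\ref{basis}(a), applied to $f^\gamma$, now gives
\[
t=2u-|I_\gamma|
=2\sum_{j\in I_\gamma}\Big(\theta'_j-\frac12\Big)-2\sum_j\theta_j
=2\sum_jB(\theta_j)-2\sum_j\theta_j.
\]

It remains to find one monomial which contributes for some $t$. Let
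$I=\{j:\theta_j\notin\ZZ\}$. On each chain or loop one has
$p_j\theta_j+\theta_{j-1}\in\ZZ$, so $I$ is again a union of loops and of final
segments of chains. There is a $\gamma\in G_f$ with $I_\gamma=I$. Indeed, a
loop has a non-trivial symmetry, and such a symmetry moves all its coordinates.
On a chain whose intersection with $I$ is $\{s+1,\dots,r\}$ with $s\ge1$, put
$\gamma_j=1$ for $j>s$, let $\gamma_s$ be a primitive $p_s$-th root of unity,
and solve $\gamma_j^{p_j}\gamma_{j+1}=1$ successively for $j<s$.

Let $\theta'$ be the vector of fractional parts of $\theta$. By
Lemma~\ref{basis}(b), it defines a monomial of the standard basis of
$\Jac(f^\gamma)$. (For $I=\emptyset$ this is $1\in\CC$.) Since
$\ell(\theta')-\ell(\theta)\in\ZZ\vec c$, this monomial contributes to
(\ref{HH}).
\end{proof}

The construction of equivalences rests on three further known results.

\smallskip\noindent\emph{Adding a square.} By the Thom--Sebastiani theorem
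\cite{BFK1}, $\cC_{f+z^2}$ is the Morita tensor product of $\cC_f$ and
$\cC_{z^2}$. The latter is the category of perfect complexes of vector spaces.
Hence $\cC_{f+z^2}\simeq\cC_f$.

\smallskip\noindent\emph{Localization} (\cite{Or1}; see \cite{FK1} for the
equivariant version). If an invariant open subset $U'\subset U$ contains the
singular locus of $\{W=0\}$, then the restriction
$\MF_\Gamma(U,W)\to\MF_\Gamma(U',W)$ is an equivalence.

\smallskip\noindent\emph{Wall crossing} (\cite{HW,BFK2,HL}). Let
$\Gamma\subset(\CC^*)^N$ act on $\CC^N$, let $W$ be a semi-invariant polynomial
with character $c$, and let $T$ be the identity component of $\ker c$. Assume
that $T\subset\mathrm{SL}_N$. Let $U_+$ and $U_-$ be the $T$-semistable loci of
two adjacent GIT chambers, and let $U_0$ be that of a general point of the wall
between them. Let $\lambda:\CC^*\to T$ be the primitive normal to the wall and
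$\eta$ the sum of its positive weights. Consider the subcategory of
$\MF_\Gamma(U_0,W)$ of objects whose restriction to the fixed locus of
$\lambda$ has $\lambda$-weights in $[0,\eta)$. The restriction functors from it
to $\MF_\Gamma(U_+,W)$ and to $\MF_\Gamma(U_-,W)$ are equivalences.

\smallskip
This subcategory is preserved by the twist by any character of $\Gamma$ which
is trivial on $T$. So the categories of any two chambers are related by an
equivalence which commutes with all such twists.

\section{Classification of the categories of invertible polynomials}

Let $f$ and $g$ be invertible polynomials in $n$ and $m$ variables. Denote the
weights of $\wt f$ and $\wt g$ by $q$ and $q'$.

\begin{theorem}\label{thm1}
The following conditions are equivalent.
\begin{enumerate}
\item[\rm(1)] The categories $\cC_f$ and $\cC_g$ are equivalent.
\item[\rm(2)] After deleting the entries $\frac12$, the lists $q$ and $q'$
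coincide up to order.
\item[\rm(3)] The orbifold E-functions of $(f,G_f)$ and $(g,G_g)$ coincide up
to sign.
\item[\rm(4)] After adding squares of new variables, the singularities $\wt f$
and $\wt g$ can be joined by a family with constant Milnor number.
\end{enumerate}
\end{theorem}

Passing from $G_f$ to a subgroup $G$ amounts to identifying objects which
differ by twists from $\wt G\subset L_f/\ZZ\vec c$. This suggests the following
notion.

\begin{definition}
Let $G\subset G_f$ and $H\subset G_g$. An equivalence $\Phi:\cC_f\to\cC_g$ is
an \emph{equivalence of the pairs} $(f,G)$ and $(g,H)$ if there is an
isomorphism $\iota:\wt G\to\wt H$ with the following property. For every
$l\in L_f$ with class $h\in\wt G$ there is an $l'\in L_g$ with class
$\iota(h)$ such that $\Phi\circ(l)\cong(l')\circ\Phi$.
\end{definition}

For $G=G_f$ and $H=G_g$ this is no condition on $\Phi$.

\begin{theorem}\label{thm2}
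Assume that no entry of $q$ or $q'$ equals $\frac12$. The pairs $(f,G)$ and
$(g,H)$ are equivalent if and only if $n=m$ and, after a permutation of the
variables of $\wt g$, one has $q=q'$ and $\wt G=\wt H$ in $(\QQ/\ZZ)^n$. In
this case $E(f,G)=E(g,H)$.
\end{theorem}

We derive both theorems from two propositions. For $h\in G_{\wt f}$, let
$h_i\in\QQ/\ZZ$ denote its $i$-th coordinate.

\begin{proposition}\label{necessary}
Let $\Phi$ be an equivalence of the pairs $(f,G)$ and $(g,H)$, with the
isomorphism $\iota$. Then there is a bijection $\pi$ from
$\{i:q_i<\frac12\}$ to $\{j:q'_j<\frac12\}$ such that $q'_{\pi(i)}=q_i$ and
$\iota(h)_{\pi(i)}=h_i$ for all $h\in\wt G$.
\end{proposition}

\begin{proof}
Fix $h\in\wt G$ and $k\in\ZZ$. Choose lifts $\theta\in\Theta_f$ of $h$ and
$\theta'\in\Theta_g$ of $\iota(h)$ such that $\Phi$ intertwines the twists by
$\ell_f(\theta)$ and $\ell_g(\theta')$. Any equivalence intertwines the Serre
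functors and the shifts. So for all $s,t\in\ZZ$ one has
\[
\Hom\big(\mathrm{Id},(s\ell_f(\theta))S^{1-sk}[t]\big)\cong
\Hom\big(\mathrm{Id},(s\ell_g(\theta'))S^{1-sk}[t]\big).
\]
By (\ref{serre}), the functor on the left is
$(\ell_f(s\theta+skq))S[t-nsk]$. By Proposition~\ref{degree}, the left hand
side is non-zero exactly for
\[
t=s\Big(nk-2\sum_i(\theta_i+kq_i)\Big)+2\sum_iB\big(s(\theta_i+kq_i)\big).
\]
The same formula holds for $g$. The first term is linear in $s$ and the second
is bounded, so each of them agrees with its counterpart. For $s=1$ we get
\[
\sum_{i=1}^nB(h_i+kq_i)=\sum_{j=1}^mB\big(\iota(h)_j+kq'_j\big).
\]

Let $d$ be a common denominator of $q$ and $q'$. Apply Lemma~\ref{bernoulli}
to $P=\wt G\times\ZZ/d\ZZ$ and to
\[
\chi_i(h,k)=h_i+kq_i,\qquad \chi'_j(h,k)=\iota(h)_j+kq'_j.
\]
In each of the two lists keep the homomorphisms whose value at $(0,1)$ lies in
$(0,\frac12)$ modulo $\ZZ$. All weights lie in $(0,\frac12]$. So what remains
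of the first list are the $\chi_i$ with $q_i<\frac12$, and what remains of the
second are the $\chi'_j$ with $q'_j<\frac12$.
\end{proof}

Now suppose that $n=m$ and $q=q'$. Let $A_f,A_g\subset\ZZ_{\ge0}^n$ be the sets
of exponent vectors of the monomials of $\wt f$ and $\wt g$, and let
$A=A_f\cup A_g$. One has $\langle q,a\rangle=1$ for all $a\in A$. On the space
$\CC^A$ with coordinates $y_a$, consider the polynomial
\[
W=M_1+\dots+M_n,\qquad M_i=\prod_{a\in A}y_a^{a_i}.
\]
Let $\Gamma\subset(\CC^*)^A$ be the subgroup on which the characters
$M_1,\dots,M_n$ coincide, let $c$ be their common restriction, and let $T$ be
the identity component of $\ker c$. Put
\[
U_f=\{y\in\CC^A: y_a\ne0\text{ for all }a\notin A_f\}.
\]
The elements of $A_f$ are the columns of $E$ and form a basis of $\QQ^n$.
Therefore the projection $\Gamma\to(\CC^*)^{A\setminus A_f}$ is surjective. Its
kernel is $\Gamma_f$. On the slice where $y_a=1$ for all $a\notin A_f$, the
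polynomial $W$ is equal to $f$. Restriction to this slice thus gives
\begin{equation}\label{slice}
\MF_\Gamma(U_f,W)\simeq\cC_f .
\end{equation}

The real character space of $T$ is the quotient of $\RR^A$ by the vectors
$(\langle w,a\rangle)_{a\in A}$, $w\in\RR^n$. The weights of the coordinates
$y_a$ with $a\notin A_f$ form a basis of it. So we can choose $\nu\in\ZZ^A$,
zero on $A_f$ and positive on $A\setminus A_f$, whose class lies in the
interior of a GIT chamber. Let $U_\nu$ be its semistable locus. A point $y$
belongs to $U_\nu$ if and only if there is a $w\in\RR^n$ with
\begin{equation}\label{stable}
\nu_a+\langle w,a\rangle\ge0\quad\text{for all }a\in A,\quad
\text{with equality if }y_a=0.
\end{equation}
The choice $w=0$ shows that $U_f\subset U_\nu$.

\begin{lemma}\label{critical}
Every critical point of $W$ in $U_\nu$ lies in $U_f$.
\end{lemma}

\begin{proof}
Let $y\in U_\nu\setminus U_f$ be a critical point and put
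$\sigma=\{a:y_a=0\}$. The equations
$y_a\,\partial W/\partial y_a=\sum_ia_iM_i=0$, $a\in A_f$, imply that
$M_i(y)=0$ for all $i$.

Take $w$ as in (\ref{stable}). The set $\sigma$ contains some $a\notin A_f$,
and then $\langle w,a\rangle=-\nu_a<0$. Hence $\rho=\max_i(-w_i/q_i)$ is
positive. Let the maximum be attained at $i$, and put $w'=w+\rho q$. All
coordinates of $w'$ are non-negative, $w'_i=0$, and
\begin{equation}\label{shifted}
\langle w',a\rangle\ge\rho\quad(a\in A_f),\qquad
\langle w',a\rangle=\rho-\nu_a\quad(a\in\sigma).
\end{equation}
Let $b\in A_f$ be the exponent vector of the $i$-th monomial of $\wt f$. By
(\ref{shifted}), this monomial is not a power of $x_i$. So it is
$x_i^{p_i}x_j$ with $j\ne i$, and $w'_j\ge\rho$.

Let $a\in\sigma$ and $a_j\ge1$. Then (\ref{shifted}) gives
$\rho-\nu_a\ge a_j\rho$. Hence $a_j=1$ and $\nu_a=0$, so that $a\in A_f$. Apart
from $x_i^{p_i}x_j$, only one monomial of $\wt f$ contains $x_j$, and it does
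so with the exponent $p_j\ge2$. Thus $a=b$.

Since $M_j(y)=0$, such an $a$ exists. It follows that $y_b$ is the only factor
of $M_j$ which vanishes at $y$, and it occurs to the first power. So
$\partial M_j/\partial y_b\ne0$ at $y$. The only other monomial of $W$ which
contains $y_b$ is $M_i$, and it is divisible by $y_b^2$. Therefore
$\partial W/\partial y_b\ne0$ at $y$, a contradiction.
\end{proof}

\begin{proposition}\label{sufficient}
If $n=m$ and $q=q'$, there is an equivalence $\Phi:\cC_f\to\cC_g$ such that
$\Phi\circ(\ell_f(\theta))\cong(\ell_g(\theta))\circ\Phi$ for all
$\theta\in\Theta_f\cap\Theta_g$.
\end{proposition}

\begin{proof}
For $\theta\in\Theta_f\cap\Theta_g$ the numbers $\langle\theta,a\rangle$,
$a\in A$, are integers. So $\xi_\theta=\prod_ay_a^{\langle\theta,a\rangle}$ is
a character of $\Gamma$. It restricts to $\ell_f(\theta)$ on $\Gamma_f$ and to
$\ell_g(\theta)$ on $\Gamma_g$. A positive power of $\xi_\theta$ is a Laurent
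monomial in $M_1,\dots,M_n$. As $T$ is connected, $\xi_\theta$ is trivial on
$T$. The character $\xi_q$ is the determinant, so $T$ acts with determinant
one.

By (\ref{slice}), Lemma~\ref{critical} and localization, restriction gives an
equivalence $\MF_\Gamma(U_\nu,W)\simeq\cC_f$. In the same way there is a
chamber with semistable locus $U_{\nu'}$ such that
$\MF_\Gamma(U_{\nu'},W)\simeq\cC_g$. A sequence of wall crossings gives
$\MF_\Gamma(U_\nu,W)\simeq\MF_\Gamma(U_{\nu'},W)$. All these equivalences
commute with the twists by the characters $\xi_\theta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm1}]
Proposition~\ref{necessary}, with trivial dual groups, shows that (1) implies
(2). Conversely, assume (2). Adding a square to $f$ or $g$ does not change the
category and adds a weight $\frac12$ to the transpose. So we may assume that
$n=m$ and, after renumbering, that $q=q'$. Then Proposition~\ref{sufficient}
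gives (1).

A weight $\frac12$ contributes the factor $1$ to (\ref{spectrum}). In a finite
product $\pm y^{\alpha}\prod_{r>0}(1-y^r)^{e_r}$ the exponents $e_r$ are
uniquely determined. For (\ref{spectrum}) and $r<\frac12$, the number $-e_r$ is
the multiplicity of $r$ in $q$. Hence (2) is equivalent to (3).

The spectrum does not change in families with constant Milnor number \cite{Va},
so (4) implies (3). Finally, the polynomials with given weights and an isolated
critical point form a Zariski open subset of a vector space, on which the
Milnor number is constant. So (2) implies (4).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm2}]
The condition is necessary by Proposition~\ref{necessary}. If it holds, every
lift of an element of $\wt G=\wt H$ lies in $\Theta_f\cap\Theta_g$. Then
Proposition~\ref{sufficient} gives an equivalence of the pairs with
$\iota=\mathrm{id}$. The pairs $(\wt f,\wt G)$ and $(\wt g,\wt H)$ have the
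same weights and the same group, and hence the same E-function. The last claim
follows from (\ref{Edual}).
\end{proof}

\begin{remark}
In Theorem~\ref{thm1} the E-function cannot be replaced by the orbifold Euler
characteristic, or by the monodromy zeta function of the transpose. The loops
$x^2y+xy^6$ and $x^3y+xy^4$ are their own transposes. Both have Milnor number
$12$, and their monodromies have the characteristic polynomial
$(t-1)(t^{11}-1)$. Their weights are $(\frac5{11},\frac1{11})$ and
$(\frac3{11},\frac2{11})$, so their categories are not equivalent.
\end{remark}

\end{document}
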